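# The exact strength of the dominance rule: from two symmetries to arbitrary orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejczyk and Thapen proved that the dominance proof system underlying VeriPB is equivalent to $G_1$ when its order is given by one linear function. They placed the unrestricted system between $G_1$ and $G_2$. We prove that the unrestricted system is equivalent to $G_1$. We also prove that, up to substitution, all of $G_1$ is already obtained from extended resolution with lex-leader constraints for two symmetries, of orders 2 and 3. Hence DRAT simulates symmetry breaking for two symmetries if and only if it simulates $G_1$. Two symmetries of order 2 add nothing to extended resolution. Finally, the recent extension of VeriPB by orders with auxiliary variables simulates every system provably sound in $T^1_2$ plus the dual weak pigeonhole principle.

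## 1. Previous work and new results

All proof systems here refute CNFs, and all simulations are polynomial-time. ER is extended resolution, which is equivalent to DRAT [KRH]. $G_1$ is the quantified propositional sequent calculus restricted to $\Sigma^q_1\cup\Pi^q_1$ formulas. It was recently shown to be equivalent to implicit resolution [PT, FGPR]. Whether ER simulates $G_1$ is open.

### Arbitrary orders

Let Dom be the proof system of Bogaerts, Gocht, McCreesh and Nordström [BGMN], without an objective function. Its dominance rule may use any provable preorder defined by a conjunction of linear inequalities.

The main theorem of Kołodziejczyk and Thapen [KT] concerns the fragment with orders $f(\vec u)\le f(\vec v)$, for $f$ linear. It says that this fragment is equivalent to $G_1$. For Dom itself their upper bound is $G_2$, and they leave open whether Dom is stronger than the fragment. We remove the restriction.

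**Theorem 1.** *Dom is equivalent to $G_1$.*

### Two symmetries

A *symmetry* of a CNF $\Gamma$ is a permutation $\omega$ of its literals that commutes with negation and satisfies $\Gamma|_\omega=\Gamma$. Let $\vec z$ list the variables of $\Gamma$ in order. The *lex-leader constraint* $\mathrm{Lex}(\omega)$ is a standard CNF encoding of $\vec z\le_{\rm lex}\vec z|_\omega$ with fresh auxiliary variables, such as the encoding in [KT].

Fix $m\ge1$ and $k_1,\dots,k_m\in\{2,3,\dots,\infty\}$. A $Q[k_1,\dots,k_m]$ refutation of $\Gamma$ consists of symmetries $\omega_1,\dots,\omega_m$, where $\omega_i$ has order at most $k_i$, and an ER refutation of $\Gamma\wedge\bigwedge_i\mathrm{Lex}(\omega_i)$.

It is shown in [KT] that ER simulates this system when $m=1$, and that $G_1$ simulates it for any number of symmetries. Whether ER can handle more than one symmetry is left open there and in [A+].

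It is also shown in [KT] that these systems cannot simulate $G_1$ unless ER does, because padding a formula can destroy its symmetries. We therefore close them under substitution. A $P^{\rm sub}$ refutation of $A$ consists of a CNF $\Gamma$, a $P$-refutation of $\Gamma$, and a substitution $\rho$ such that every clause of $\Gamma|_\rho$ is tautologous or belongs to $A$.

**Theorem 2.**

1. *ER simulates $Q[2,2]$.*
2. *Suppose $m\ge2$ and $\vec k\ne(2,2)$. Then $Q[\vec k]^{\rm sub}$ is equivalent to $G_1$. Moreover, ER simulates $Q[\vec k]$ if and only if ER simulates $G_1$.*

Together with the case $m=1$ from [KT], this covers every $\vec k$. Theorems 1 and 2 strengthen the two directions of the main theorem of [KT]:
$$Q[2,3]^{\rm sub}\ \equiv\ G_1\ \equiv\ \mathrm{Dom}.$$

Scheder and Tantow [ST1, ST2] proved that finding a lexicographic local minimum of a string under given permutations is PLS-complete. In their reductions the number of permutations grows with the instance. Our construction shows that two suffice (Corollary 7).

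### Auxiliary variables

Anders et al. [A+] extended Dom by allowing auxiliary variables in the definition of the order, to speed up proof logging. Call this system AuxDom. Let dWPHP state that no Boolean circuit with $k$ inputs and $k+1$ outputs is onto.

**Theorem 3.** *AuxDom simulates every proof system whose soundness is provable in $T^1_2+\mathrm{dWPHP}$.*

Jeřábek's system WF is provably sound in $S^1_2+\mathrm{dWPHP}$ [J]. So extending Theorem 1 to AuxDom would give a simulation of WF by $G_1$, which to our knowledge is not known. We do not determine the exact strength of AuxDom.

## 2. Preliminaries

A substitution maps variables to literals or constants. An assignment $\alpha$ satisfies $F|_\omega$ exactly when $\alpha\circ\omega$ satisfies $F$. Bit strings of equal length are compared lexicographically and identified with numbers.

We use the theories $\mathrm{PV}\subseteq S^1_2\subseteq T^1_2\subseteq S^2_2$ and the following standard properties [Kra].

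- PV has induction for polynomial-time predicates and proves the soundness of cutting planes.
- $S^1_2$ has $\Sigma^b_1$ length induction.
- $T^1_2$ proves the least number principle for $\Sigma^b_1$ formulas.
- $S^2_2$ has $\Pi^b_2$ length induction.

Write $\mathrm{Rfn}(P)$ for the soundness statement "every CNF with a $P$-refutation is unsatisfiable".

**Fact A** (Cook; Krajíček–Pudlák; Buss; see [KT, §4.1]). PV proves $\mathrm{Rfn}(\mathrm{ER})$, and $T^1_2$ proves $\mathrm{Rfn}(G_1)$. If $S^1_2$ proves $\mathrm{Rfn}(P)$, then ER simulates $P$. If $S^2_2$ proves $\mathrm{Rfn}(P)$, then $G_1$ simulates $P$.

**Fact B.** Let $R$ and $h$ be polynomial-time, and suppose $S^1_2$ proves "if $R(e)$, then the CNF $h(e)$ is unsatisfiable". Then from any $e$ satisfying $R$ we can compute an ER refutation of $h(e)$ in polynomial time.

This is Fact A applied to the system that accepts ER refutations and also accepts each such $e$ as a refutation of $h(e)$.

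**Fact C** (PLS witnessing [BK; BB, Theorem 2.5]; see [KT, §4.1]). Suppose $T^1_2$ proves $\forall e\,\exists s\,\varphi(e,s)$, where $s$ is bounded and $\varphi$ is polynomial-time. Then there are a polynomial-time predicate $\theta(e,y)$, true only of $y$ of polynomial length, and polynomial-time functions $y_0(e)$ and $N_0(e,y)$, with the following property. Provably in PV, a witness $s$ is computable in polynomial time

- from $e$, if $\theta(e,y_0(e))$ fails;
- from $(e,y)$, if $\theta(e,y)$ holds but $\theta(e,N_0(e,y))\wedge N_0(e,y)<y$ fails.

Put $N(e,y)=N_0(e,y)$ if $\theta(e,y)$, and $N(e,y)=y_0(e)$ otherwise. We may take $y$ and $N(e,y)$ to be $r$-bit strings, with $r$ polynomial in $|e|$. Then for some polynomial-time $f$, PV proves that for **all** $y\in\{0,1\}^r$,
$$\varphi(e,f(e,y))\ \vee\ \Big[\theta(e,N(e,y))\wedge\big(\theta(e,y)\to N(e,y)<y\big)\Big].\tag{1}$$

## 3. Arbitrary pseudo-Boolean orders

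### 3.1 The system

We follow [KT, §3.1]. A *configuration* is a tuple $(\mathcal C,\mathcal D,O,\vec z)$. Here $\mathcal C$ and $\mathcal D$ are sets of integer linear inequalities over Boolean variables. The set $O(\vec u,\vec v)$ consists of such inequalities in two tuples of dummy variables, each as long as the tuple of variables $\vec z$. Write $\alpha\preceq\beta$ if $O(\alpha(\vec z),\beta(\vec z))$ holds.

A refutation of $\Gamma$ starts with $\mathcal C=\Gamma$, written as inequalities, and with the other components empty. It ends when $\mathcal C\cup\mathcal D$ contains the constraint $\bot$, that is, $0\ge1$. Below, $\vdash$ denotes a cutting planes derivation. These derivations and the substitutions $\omega$ are part of the proof.

- **Implication.** Add $K$ to $\mathcal D$ if $\mathcal C\cup\mathcal D\vdash K$.
- **Redundance.** Add $K$ to $\mathcal D$ if
$$\mathcal C\cup\mathcal D\cup\{\neg K\}\vdash(\mathcal C\cup\mathcal D\cup\{K\})|_\omega\cup O(\vec z|_\omega,\vec z).$$
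- **Dominance.** Add $K$ to $\mathcal D$ if
$$\mathcal C\cup\mathcal D\cup\{\neg K\}\vdash\mathcal C|_\omega\cup O(\vec z|_\omega,\vec z)
\quad\text{and}\quad
\mathcal C\cup\mathcal D\cup\{\neg K\}\cup O(\vec z,\vec z|_\omega)\vdash\bot.$$
- **Transfer.** Copy constraints from $\mathcal D$ to $\mathcal C$.
- **Deletion.** Remove any constraints from $\mathcal D$. One may also remove a constraint $K$ from $\mathcal C$ if redundance derives it from $(\mathcal C\setminus\{K\},\emptyset,O,\vec z)$.
- **Order change.** If $\mathcal D=\emptyset$, replace $O$ and $\vec z$. The new $O$ must come with derivations $\emptyset\vdash O(\vec u,\vec u)$ and $O(\vec u,\vec v)\cup O(\vec v,\vec w)\vdash O(\vec u,\vec w)$.

### 3.2 Minimal elements in $T^1_2$

The soundness of the dominance rule depends on the existence of $\preceq$-minimal elements. For general polynomial-time orders, this is not known to be provable in $S^2_2$. That is the obstacle identified in [KT].

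We use the fact that each linear inequality separates into a part depending on $\alpha$ and a part depending on $\beta$. This gives a numerical potential on tuples of assignments.

**Lemma 4.** *$T^1_2$ proves the following. Let $L_1,R_1,\dots,L_m,R_m:\{0,1\}^n\to\mathbb N$ be given by circuits. Suppose that the relation*
$$\alpha\preceq\beta\iff L_i(\alpha)\le R_i(\beta)\text{ for all }i$$
*is reflexive and transitive. Then every nonempty set $S\subseteq\{0,1\}^n$ given by a circuit has a minimal element $\gamma$: whenever $\gamma'\in S$ and $\gamma'\preceq\gamma$, also $\gamma\preceq\gamma'$.*

*Proof.* Call $(\gamma,\beta_1,\dots,\beta_m)$ *admissible* if $\gamma\in S$ and $\gamma\preceq\beta_i$ for every $i$. Its *value* is $\sum_iR_i(\beta_i)$.

For any $\gamma\in S$, the tuple $(\gamma,\dots,\gamma)$ is admissible. Tuples have $(m+1)n$ bits, and admissibility and value are polynomial-time. So the values of admissible tuples form a nonempty $\Sigma^b_1$ set. Choose an admissible tuple of least value.

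Suppose that $\gamma'\in S$, $\gamma'\preceq\gamma$ and $\gamma\not\preceq\gamma'$. Then for some $i$,
$$R_i(\gamma')<L_i(\gamma)\le R_i(\beta_i),$$
where the second inequality follows from $\gamma\preceq\beta_i$.

Replace both $\gamma$ and $\beta_i$ by $\gamma'$. The new tuple is admissible: $\gamma'\preceq\gamma'$ by reflexivity, and $\gamma'\preceq\beta_j$ for $j\ne i$ by transitivity. Its value is smaller, a contradiction. ∎

Every order in Dom has this form. For an inequality $\sum_kc_ku_k+\sum_kd_kv_k\ge e$ of $O$, take
$$L(\alpha)=B+e-\sum_kc_k\alpha(z_k),\qquad R(\beta)=B+\sum_kd_k\beta(z_k),$$
where $B=|e|+\sum_k|c_k|+\sum_k|d_k|$.

### 3.3 Proof of Theorem 1

Dom simulates $G_1$ because its linear fragment does [KT]. For the converse, by Fact A it suffices to prove $\mathrm{Rfn}(\mathrm{Dom})$ in $S^2_2$.

Work in $S^2_2$, and suppose a satisfiable CNF has a Dom refutation. Assignments below are to all variables of the refutation. By the soundness of cutting planes, every order in the refutation is reflexive and transitive.

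As in [BGMN, KT], call a configuration *valid* if $\mathcal C$ is satisfiable and, for every $\alpha\models\mathcal C$, there is $\beta\preceq\alpha$ with $\beta\models\mathcal C\cup\mathcal D$. This is a $\Pi^b_2$ property. The first configuration is valid and the last is not. By length induction, it suffices to show that every rule preserves validity.

*Implication.* The same $\beta$ works.

*Transfer.* The new core lies between $\mathcal C$ and the satisfiable set $\mathcal C\cup\mathcal D$, and the same $\beta$ works.

*Order change.* Take $\beta=\alpha$.

*Redundance.* Given $\alpha\models\mathcal C$, take $\beta$ from validity. If $\beta\not\models K$, then $\beta\circ\omega$ satisfies $\mathcal C\cup\mathcal D\cup\{K\}$, and $\beta\circ\omega\preceq\beta\preceq\alpha$.

*Deletion.* Shrinking $\mathcal D$ preserves validity. If $K$ is removed from $\mathcal C$ and $\alpha\models\mathcal C\setminus\{K\}$, then one of $\alpha$ and $\alpha\circ\omega$ satisfies $\mathcal C$ and is $\preceq\alpha$. Apply validity to that assignment.

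*Dominance.* Let $\alpha\models\mathcal C$. By Lemma 4, the nonempty set $S=\{\gamma:\gamma\models\mathcal C,\ \gamma\preceq\alpha\}$ has a minimal element $\gamma$. By validity there is $\beta\preceq\gamma\preceq\alpha$ with $\beta\models\mathcal C\cup\mathcal D$. We claim that $\beta\models K$.

Otherwise put $\beta'=\beta\circ\omega$. The two derivations give $\beta'\models\mathcal C$, $\beta'\preceq\beta$ and $\beta\not\preceq\beta'$. Thus $\beta'\in S$ and $\beta'\preceq\gamma$. Minimality gives $\gamma\preceq\beta'$. Hence $\beta\preceq\gamma\preceq\beta'$, a contradiction. ∎

## 4. Two symmetries

**Proposition 5.** *$Q[2,3]^{\rm sub}$ and $Q[2,2,2]^{\rm sub}$ simulate $G_1$.*

We build a machine with two reversible moves that performs local search. We then encode its states so that the moves become symmetries. The use of two registers goes back to Krentel [Kre]. The use of one position for each local bit pattern appears in [BJ, ST2]. The new ingredients are a rotating buffer and a finite control, which reduce the number of moves to two.

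Fix a CNF $A$ in variables $x$ and a $G_1$ refutation $\pi$ of $A$. Everything below is constructed in polynomial time from $(A,\pi)$.

### 4.1 A program that always lowers a cost

Apply Fact C to $\mathrm{Rfn}(G_1)$. Here $e=(A,\pi,x)$, and $\varphi$ says "$\pi$ does not refute $A$, or $x\not\models A$". Fixing $A$ and $\pi$ in (1) gives circuits $\theta(x,y)$ and $N(x,y)$ such that, for all $y$,
$$x\models A\ \Longrightarrow\ \theta(x,N(x,y))\wedge\big(\theta(x,y)\to N(x,y)<y\big).\tag{2}$$

We define a straight-line program with instructions $0,\dots,M-1$ and two registers $u,v\in\{0,1\}^M$. Instruction $i$ sets $v_i$ to a function of at most two of the bits $x,u,v_0,\dots,v_{i-1}$. For suitable blocks of positions $X$ and $Y$, the program has three stages.

1. Copy $x$ to $v[X]$.
2. Evaluate $N(v[X],u[Y])$ gate by gate, and copy the output to $v[Y]$.
3. Evaluate $\theta(v[X],v[Y])$ gate by gate, with the output in $v_{M-1}$.

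Only stage 1 reads $x$, one bit per instruction. Only stage 2 reads $u$. Let $F(x,u)$ be the resulting value of $v$.

The *error bits* of $u$ are $\neg u_{M-1}$ and, for each instruction of stages 1 and 3, the bit saying that this instruction is violated when $u$ is put in place of $v$. Let $\mathrm{cost}(x,u)$ be the string of error bits followed by $u[Y]$. We claim that, for all $u$,
$$x\models A\ \Longrightarrow\ \mathrm{cost}(x,F(x,u))<\mathrm{cost}(x,u).\tag{3}$$

By (2), all error bits of $F(x,u)$ are zero. This proves (3) if $u$ has a nonzero error bit. Otherwise $\theta(x,u[Y])$ holds, and (2) gives $F(x,u)[Y]=N(x,u[Y])<u[Y]$.

### 4.2 A machine with two moves

The *data* of the machine is a bit string $s=(x,u,w,p)$, where $u,w,p$ are indexed by $\mathbb Z_M$. It is *legal* if $p$ contains exactly one 1. The position $j$ of that 1 is the *pointer*. For legal data, define the register $v$ by $v_k=w_{k-j}$.

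There are three invertible operations on data.

- $\mathrm{swap}$ exchanges $u$ and $w$.
- $\mathrm{flip}$ negates $w_0$. On legal data it negates $v_j$.
- $\mathrm{shift}$ replaces each $w_k$ by $w_{k+1}$ and each $p_k$ by $p_{k-1}$. On legal data it increments $j$ and leaves $v$ unchanged.

A *state* is a pair $\sigma=(q,s)$ with $q\in\{1,\dots,6\}$. It is legal if $s$ is. Move $a$ applies the permutation $(1\,2\,3)(4\,5\,6)$ to $q$ and leaves $s$ unchanged. Move $b$ is
$$\begin{aligned}
(1,s)&\mapsto(1,\mathrm{swap}\,s),&(3,s)&\mapsto(4,s),&(5,s)&\mapsto(6,\mathrm{shift}\,s),\\
(2,s)&\mapsto(2,\mathrm{flip}\,s),&(4,s)&\mapsto(3,s),&(6,s)&\mapsto(5,\mathrm{shift}^{-1}s).
\end{aligned}$$
Then $a^3=b^2=\mathrm{id}$, and both moves preserve $x$ and legality.

Call a move *neutral* if it is $a$, or if it is $b$ applied at $q\in\{3,4\}$. Neutral moves leave the data unchanged, and they lead from any value of $q$ to any other.

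For $0\le i\le M$, $j\in\mathbb Z_M$ and $q\in\{1,\dots,6\}$, put $\delta=(i-j)\bmod M\in\{0,\dots,M-1\}$. Define the *target* to be

- $5$, if $\delta>0$;
- $2$, if $\delta=0$ and $i<M$;
- $1$, if $\delta=0$ and $i=M$.

Let $d$ be the least number of neutral moves from $q$ to the target. The *weight* of $(i,j,q)$ is $(M-i,\delta,d)$. Weights are ordered lexicographically.

Define a Boolean function $T_{i,j,q}$ on all states. It is 1 exactly when the control is $q$, $p_j=1$, and either $i=M$ or instruction $i$ is violated by $x$, $u$ and $v=(w_{k-j})_k$. Let $T(\sigma)$ list these bits in a fixed order of nonincreasing weight. Put
$$\Psi(\sigma)=\mathrm{cost}(x,u)\text{ followed by }T(\sigma).$$

**Lemma 6.** *If $\sigma$ is legal and $x\models A$, then $\Psi(g\sigma)<\Psi(\sigma)$ for some $g\in\{a,b\}$.*

*Proof.* For a legal state $\sigma$ with control $q$ and pointer $j$, let $i$ be the first instruction violated by $(x,u,v)$, or $M$ if there is none. Let $W(\sigma)=(M-i,\delta,d)$ be the weight of $(i,j,q)$. This is the greatest weight of a 1 in $T(\sigma)$.

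For legal states, $W(\sigma')<W(\sigma)$ implies $T(\sigma')<T(\sigma)$. Indeed, the positions of weight at least $W(\sigma)$ form a prefix on which $T(\sigma')$ is zero and $T(\sigma)$ is not. So it suffices to lower the cost, or to preserve the cost and lower $W$.

If $d>0$, some neutral move lowers $d$ and leaves the data unchanged. If $d=0$, apply $b$. There are three cases.

- If $\delta>0$, then $b$ performs a shift. It preserves $u$, $v$ and $i$, and lowers $\delta$ by one.
- If $\delta=0$ and $i<M$, then $j=i$ and $b$ flips $v_i$. Instruction $i$ becomes satisfied. Earlier instructions do not mention $v_i$, so they stay satisfied. Thus $M-i$ decreases and $u$ is unchanged.
- If $\delta=0$ and $i=M$, then $j=0$ and $w=v=F(x,u)$. Now $b$ performs a swap, which lowers the cost by (3). ∎

### 4.3 Turning moves into symmetries

Call a Boolean function $\phi$ on all states, legal or not, *local* if for each $q$ the function $\phi(q,\cdot)$ depends on at most four data bits, at most one of which belongs to $x$. The bits may differ for different $q$.

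Since $q$ has only six values, there are polynomially many local functions. We describe each canonically by giving, for each $q$, its essential bits and its truth table. Every data bit and every coordinate of $\Psi$ is local. So are $[q]$, the indicator that the control is $q$, and the products $[q]p_k$.

Each move $g$ has the form
$$g(q,s)=(q',h_q(s)).\tag{4}$$
Here $q\mapsto q'$ is a permutation. The map $h_q$ permutes and possibly negates data bits, fixes each bit of $x$, and rotates $p$ (possibly trivially). It follows that $\phi\mapsto\phi\circ g$ permutes the local functions.

Introduce a variable $z_\phi$ for each local $\phi$. Define a permutation $\omega_g$ of these variables, and an assignment $\alpha_\sigma$ for each state $\sigma$, by
$$\omega_g(z_\phi)=z_{\phi\circ g},\qquad\alpha_\sigma(z_\phi)=\phi(\sigma).$$
Then $\omega_a^3=\omega_b^2=\mathrm{id}$, and
$$\alpha_\sigma\circ\omega_g=\alpha_{g\sigma}.\tag{5}$$

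Order the variables so that the coordinates of $\Psi$ come first, in order. If a function occurs more than once in $\Psi$, keep its first occurrence. This does not affect lexicographic comparisons, so
$$\Psi(\sigma')<\Psi(\sigma)\ \Longrightarrow\ \alpha_{\sigma'}<\alpha_\sigma.\tag{6}$$

Let $\Gamma$ consist of three groups of clauses.

- **(i)** The clauses of $A$, with each $x_k$ replaced by $z_{x_k}$.
- **(ii)** Every clause of at most six literals that is satisfied by $\alpha_\sigma$ for all states $\sigma$, legal or not.
- **(iii)** For each $q$, the clause $\neg z_{[q]}\vee\bigvee_kz_{[q]p_k}$, and the clauses $\neg z_{[q]p_k}\vee\neg z_{[q]p_l}$ for $k\ne l$.

Membership in (ii) is decided by trying all values of at most 24 data bits for each $q$. So $\Gamma$ is computable in polynomial time. We verify three properties.

**Each $\omega_g$ is a symmetry of $\Gamma$.** It fixes every variable in (i). It permutes (ii) by (5), because $g$ is a bijection on states. By (4), it sends the clauses in (iii) for $q'$ to those for $q$.

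**$\Gamma\wedge\mathrm{Lex}(\omega_a)\wedge\mathrm{Lex}(\omega_b)$ is unsatisfiable.** Let $\alpha\models\Gamma$. By (ii), exactly one $z_{[q]}$ is true. Read off $s$ from the variables of the data bits, and put $\sigma=(q,s)$.

For each local $\phi$, consider the statement "if $z_{[q]}$ holds and the essential bits of $\phi(q,\cdot)$ have their values in $s$, then $z_\phi=\phi(\sigma)$". This is a clause of (ii). Hence $\alpha=\alpha_\sigma$.

By (iii), $\sigma$ is legal, and by (i), $x\models A$. Lemma 6, (5) and (6) now give $\alpha\circ\omega_g<\alpha$ for some $g\in\{a,b\}$. So $\alpha$ cannot be extended to satisfy $\mathrm{Lex}(\omega_g)$.

**$A$ is a substitution instance of $\Gamma$, up to tautologies.** Fix $q=1$, $u=w=0$ and pointer $0$, and leave $x$ free. Each local $\phi$ becomes a constant or a literal in $x$. Call this $\rho(z_\phi)$. Then $\rho$ turns (i) into $A$. It turns each clause of (ii) and (iii) into a clause true for every $x$, and such a clause is tautologous.

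### 4.4 Proof of Proposition 5

By Fact C, PV proves (2) from the hypothesis that $\pi$ is a $G_1$ refutation of $A$. The rest of the unsatisfiability argument decodes one state from $\alpha$ and examines one move. It uses constant-size truth tables, and induction on polynomial-time predicates along the program or along a string.

Thus PV proves: if $\pi$ is a $G_1$ refutation of $A$, then $\Gamma\wedge\mathrm{Lex}(\omega_a)\wedge\mathrm{Lex}(\omega_b)$ is unsatisfiable. Fact B gives an ER refutation of this CNF in polynomial time. Together with $\omega_b$, $\omega_a$ and $\rho$, it is a $Q[2,3]^{\rm sub}$ refutation of $A$.

For $Q[2,2,2]$, replace $a$ by two neutral moves that act on the control as $(1\,2)(4\,5)$ and $(2\,3)(5\,6)$. These are involutions of the form (4), and neutral moves still connect all six control values. Define $d$ using these moves. The rest of the proof is unchanged. ∎

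### 4.5 Proof of Theorem 2

*Part 2.* Identity symmetries are allowed, so $Q[\vec k]$ simulates $Q[2,3]$ or $Q[2,2,2]$. By Proposition 5, $Q[\vec k]^{\rm sub}$ simulates $G_1$.

Conversely, as observed in [KT], $T^1_2$ proves $\mathrm{Rfn}(Q[\vec k])$. The least satisfying assignment of $\Gamma$ extends to satisfy every lex-leader constraint, and ER is sound. Also, for any $P$, PV proves $\mathrm{Rfn}(P)\to\mathrm{Rfn}(P^{\rm sub})$, because $\alpha\models A$ implies $\alpha\circ\rho\models\Gamma$. By Fact A, $G_1$ simulates $Q[\vec k]^{\rm sub}$, and ER simulates $\mathrm{ER}^{\rm sub}$.

If ER simulates $Q[\vec k]$, then $\mathrm{ER}^{\rm sub}$ simulates $Q[\vec k]^{\rm sub}$, so ER simulates $G_1$. The reverse implication holds because $G_1$ simulates $Q[\vec k]$.

*Part 1.* We prove $\mathrm{Rfn}(Q[2,2])$ in PV and apply Fact A. Suppose $\Gamma$ has $n$ variables, $\alpha\models\Gamma$, and $\Gamma$ has a refutation using $\omega_1,\omega_2$ with $\omega_1^2=\omega_2^2=\mathrm{id}$.

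By the soundness of ER, every satisfying assignment of $\Gamma$ is strictly lowered by $\omega_1$ or by $\omega_2$. We may assume that $\omega_1$ lowers $\alpha$. Define
$$\alpha_{2t}=\alpha\circ(\omega_1\circ\omega_2)^t,\qquad\alpha_{2t+1}=\alpha_{2t}\circ\omega_1.$$
Powers $\omega^t$ with $t$ in binary are computable in polynomial time from the cycles of $\omega$, and PV proves $\omega^{t+1}=\omega^t\circ\omega$ [KT, §8.1]. So we may use induction on $i$ for the polynomial-time statement
$$\alpha_i\models\Gamma,\qquad\alpha_{i+1}<\alpha_i,\qquad\alpha_i+i\le\alpha.$$

It holds for $i=0$. Suppose it holds for $i$. Then $\alpha_{i+1}\models\Gamma$ and $\alpha_{i+1}+i+1\le\alpha$. The involution just used sends $\alpha_{i+1}$ back to the larger $\alpha_i$. So the other involution lowers $\alpha_{i+1}$, which means $\alpha_{i+2}<\alpha_{i+1}$.

Taking $i=2^n$ gives a contradiction. ∎

**Corollary 7.** *Given a bit string and two permutations of its positions, of orders 2 and 3, it is PLS-hard to find a string in its orbit that neither permutation lowers lexicographically.*

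*Proof.* Take a PLS instance with feasible set $\theta$, feasible start $y_0$ and neighbour function $N_0$. By prefixing each point with its cost, we may assume that points are compared as numbers.

Let $N(y)=y_0$ if $y$ is infeasible. For feasible $y$, let $N(y)=N_0(y)$ if this is feasible, and $N(y)=y$ otherwise. Run the construction with no $x$ variables. The inequality in (3) then holds unless $u[Y]$ solves the instance.

Start from $\alpha_\sigma$ for any legal $\sigma$. Every string in its orbit encodes a legal state. By the proof of Lemma 6, one of $\omega_a,\omega_b$ lowers that string unless $u[Y]$ is a solution. ∎

## 5. Orders with auxiliary variables

### 5.1 The system

In AuxDom [A+], an order consists of two sets of inequalities, $S(\vec u,\vec v,\vec t)$ and $O(\vec u,\vec v,\vec t)$. The auxiliary variables $\vec t$ are reserved for the order. The *specification* $S$ must be derivable from the empty set by redundance steps whose substitutions move only $\vec t$.

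The proof obligations are those of §3.1, except that each occurrence of $O$ brings the corresponding instance of $S$ as an extra premise. Thus reflexivity is $S(\vec u,\vec u,\vec t)\vdash O(\vec u,\vec u,\vec t)$. Transitivity is
$$S_{12}\cup O_{12}\cup S_{23}\cup O_{23}\cup S_{13}\vdash O_{13},$$
where the subscripts select two of three input tuples, and each pair has its own copy of $\vec t$. Dominance requires
$$\begin{aligned}
\mathcal C\cup\mathcal D\cup\{\neg K\}\cup S(\vec z|_\omega,\vec z,\vec t)&\vdash\mathcal C|_\omega\cup O(\vec z|_\omega,\vec z,\vec t),\\
\mathcal C\cup\mathcal D\cup\{\neg K\}\cup S(\vec z,\vec z|_\omega,\vec t)\cup O(\vec z,\vec z|_\omega,\vec t)&\vdash\bot.
\end{aligned}$$

Our $S$ will consist of the *gate clauses* of a circuit, and $O$ will assert its output. A gate clause says "if the inputs of gate $g$ have these values, then $g=c$". Taking the gates in order, each such clause can be added by redundance with the substitution $g\mapsto c$. Indeed, its negation fixes the inputs of $g$ and so satisfies the other clauses for $g$.

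The difficulty is that transitivity must be proved without extension variables that depend on all three inputs. We prove it in resolution, which cutting planes simulates. We use three standard devices, where an equality between bits means a pair of binary clauses.

- **Congruence.** From equality of the inputs to two copies of a circuit, resolution derives equality of corresponding gates, in $O(1)$ steps per gate.
- **Equality tests.** We test equality of strings by a conjunction of bitwise equivalences. Resolution derives the bitwise equalities from output 1, and conversely.
- **Cases.** A derivation under unit assumptions becomes a derivation without them if we add their negations to each line. So we may split into cases on a constant number of variables.

### 5.2 A tree order

Let $E:\{0,1\}^m\to\{0,1\}^{2m}$ be a circuit, where $m\ge1$. Write $E_0,E_1$ for the two halves of its output. For a bit string $p$, let $E_p(w)$ be the result of applying $E_{p_1},E_{p_2},\dots$ to $w$ in turn. Thus $w$ labels the root of a binary tree, and $E_p(w)$ labels the node $p$.

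Such trees go back to [PWW]. The idea of comparing them along a path of disagreement is adapted from Korten and Pitassi's reduction of range avoidance to the linear ordering principle [KP].

For $p,s\in\{0,1\}^m$, let $\mathrm{diag}(p,s)$ mean $s=E_p(p)$. The circuit $\mathrm{lt}(w,w')$ starts in the state $(p,s,s')=(\text{empty},w,w')$ and performs $m$ rounds. In each round it sets $c=1$ if $E_0(s)=E_0(s')$, and $c=0$ otherwise. It then moves to the state $(pc,E_c(s),E_c(s'))$. At the end it outputs
$$\neg\mathrm{diag}(p,s)\wedge\mathrm{diag}(p,s').$$

**Lemma 8.**

1. *PV proves that $\mathrm{lt}(w,w')$ and $\mathrm{lt}(w',w)$ never both hold. In particular, $\mathrm{lt}(w,w)$ fails.*
2. *$S^1_2$ proves that if $E$ is onto, then for every $w$ there is $w'$ with $\mathrm{lt}(w',w)$.*
3. *From the gate clauses of three copies of $\mathrm{lt}$, the units $\mathrm{lt}_{12}$, $\mathrm{lt}_{23}$, $\neg\mathrm{lt}_{13}$ have a resolution refutation constructible in polynomial time.*

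*Proof.* (1) Call the states $(p,s,s')$ and $(p,s',s)$ *mirrored*. Mirrored states choose the same $c$ and remain mirrored. At the end they cannot both output 1. This argument also has polynomial-size resolution proofs, starting at any round. They use congruence and the symmetry of the bitwise equivalences in the test for $c$.

(2) Let $s_k=E_{w_1\dots w_k}(w)$. Then $\mathrm{diag}(w,s_m)$ holds. Choose $s'_m\ne s_m$. For $k=m,\dots,1$, use surjectivity to choose $s'_{k-1}$ with
$$E_{w_k}(s'_{k-1})=s'_k,\qquad E_{1-w_k}(s'_{k-1})=E_{1-w_k}(s_{k-1}).$$
The sequence exists by $\Sigma^b_1$ length induction. By downward induction, $s'_k\ne s_k$ for every $k$.

Put $w'=s'_0$. The strings $E_0(s'_{k-1})$ and $E_0(s_{k-1})$ differ if $w_k=0$ and agree if $w_k=1$. So the computation of $\mathrm{lt}(w',w)$ follows the path $w$. It ends in the state $(w,s'_m,s_m)$ and outputs 1.

(3) Let $I_k$ be the set of bitwise equalities saying that, after $k$ rounds, the copies $12$, $23$ and $13$ have states of the form
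$$(p,U_1,U_2),\qquad(p,U_2,U_3),\qquad(p,U_1,U_3).$$
The set $I_0$ is immediate. Given $I_k$, congruence shows that the copies agree on the strings $E_0(U_i)$ and $E_1(U_i)$. Split into cases on the next choice bits $c_{12},c_{23},c_{13}$.

- *All three are equal.* Then $I_{k+1}$ follows.
- *Exactly two are 1.* This contradicts transitivity of bitwise equality.
- *Only $c_{12}$ is 1.* Copies $23$ and $13$ move to the same state. By congruence their outputs agree, contradicting the units.
- *Only $c_{23}$ is 1.* The same argument applies to copies $12$ and $13$.
- *Only $c_{13}$ is 1.* Copies $12$ and $23$ move to mirrored states. By the resolution proof in (1), they cannot both output 1.

Resolving away the case assumptions derives $I_{k+1}$ from $I_k$ in polynomially many additional steps.

Finally, given $I_m$, the unit $\mathrm{lt}_{12}$ yields $\mathrm{diag}(p,U_2)$, and $\mathrm{lt}_{23}$ yields its negation in another copy. Congruence completes the refutation. ∎

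### 5.3 Proof of Theorem 3

Suppose $T^1_2+\mathrm{dWPHP}$ proves $\mathrm{Rfn}(P)$. Let $\mathrm{Bad}(A,\pi,x)$ say that $\pi$ is a $P$-refutation of $A$ and $x\models A$.

**Step 1: an explicit surjection.** The theory $T^1_2$ proves that Bad implies that some circuit $C:\{0,1\}^k\to\{0,1\}^{k+1}$ is onto. Being onto is a bounded formula. By Parikh's theorem [Kra], the length of $C$ can therefore be bounded, provably, by a polynomial in $|A|+|\pi|$.

Choose $m$ polynomial in $|A|+|\pi|$ so that $m$ bits can encode any such $C$ together with an input $s_0$. Define $E:\{0,1\}^m\to\{0,1\}^{2m}$ as follows. On input $(C,s_0)$, compute $(s_i,b_i)=C(s_{i-1})$ for $i=1,\dots,2m$, where each $b_i$ is one bit, and output $b_1\dots b_{2m}$. On malformed inputs, output zeros.

The circuit $E$ depends only on $m$. If some such $C$ is onto, then so is $E$: choose the $s_i$ backwards, by $\Sigma^b_1$ length induction. By Lemma 8(2), $T^1_2$ proves
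$$\mathrm{Bad}(A,\pi,x)\to\forall w\in\{0,1\}^m\ \exists w'\in\{0,1\}^m\ \mathrm{lt}(w',w).$$

**Step 2: an order and a descent map.** Apply Fact C to this statement, with $e=(A,\pi,x,w)$. Fix $A$ and a $P$-refutation $\pi$ of it. We obtain circuits $\theta,N,f$ whose input is a triple $z=(x,w,y)$. Let $\kappa(z)$ be the bit $\neg\theta(z)$ followed by $y$. Define
$$z\preceq z'\iff\mathrm{lt}(w,w')\ \vee\ \big(w=w'\wedge\kappa(z)\le\kappa(z')\big),$$
$$H(z)=\begin{cases}(x,f(z),y)&\text{if }\mathrm{lt}(f(z),w),\\(x,w,N(z))&\text{otherwise.}\end{cases}$$
In the second case, if Bad holds, then (1) gives $\kappa(H(z))<\kappa(z)$. With Lemma 8(1), PV therefore proves
$$\mathrm{Bad}(A,\pi,x)\to H(z)\preceq z\ \wedge\ z\not\preceq H(z).\tag{7}$$

**Step 3: the order is admissible in AuxDom.** Let $S$ be the gate clauses of the circuit for $\preceq$, and let $O$ assert its output. Implement $\le$ by gates $\ell^i$ that compare the $i$ least significant bits. Each clause $\neg\ell^i_{12}\vee\neg\ell^i_{23}\vee\ell^i_{13}$ follows from the preceding one in constantly many steps. So resolution proves that $\le$ is transitive, and similarly that it is reflexive.

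Reflexivity of $\preceq$ now follows by congruence. For transitivity, split on which disjunct holds in each of the two premises.

- If both are $\mathrm{lt}$, use Lemma 8(3).
- If one is $\mathrm{lt}$ and the other includes an equality of $w$-parts, congruence gives $\mathrm{lt}_{13}$.
- Otherwise, use transitivity of equality and of $\le$, together with congruence for the copies of $\kappa$.

**Step 4: the refutation.** We use the device from [KT] of storing a computation in $\mathcal D$. Let $\Delta_0$ be the gate clauses of a circuit computing, in turn,
$$H(z),\qquad o_1=[H(z)\preceq z],\qquad o_2=[z\preceq H(z)],\qquad o=o_1\wedge\neg o_2.$$

By (7) and Fact B, we can construct an ER refutation of $A\wedge\Delta_0\wedge\neg o$. Treat its extension variables as further gates, and let $\Delta$ be the resulting set of gate clauses. Then resolution derives $o$, and hence $o_1$ and $\neg o_2$, from $A\wedge\Delta$.

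Start with $\mathcal C=A$, and load the order on $z=(x,w,y)$, where $w,y$ are new variables. Add $\Delta$ to $\mathcal D$ by redundance. The substitutions used fix $z$, so their order obligations are instances of reflexivity.

Now apply dominance with $K=\bot$. Let $\omega$ send $w$ and $y$ to the corresponding output gates of $H$, and fix all other variables. Then $\mathcal C|_\omega=A$.

In the first obligation, congruence identifies the output of $S(z|_\omega,z,\vec t)$ with $o_1$, which is derivable. In the second, it identifies the output of $S(z,z|_\omega,\vec t)$ with $o_2$, whose negation is derivable. Both obligations are met, and we have derived $\bot$. The whole construction takes polynomial time. ∎
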